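\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newfont{\cyr}{wncyr10}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ms}{{\Sigma}}
\newcommand{\cms}{{\check{\Sigma}}}
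\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sha}{{\mbox{\cyr Sh}}}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}
\title[The leading term in Rubin's conjecture]{On the leading term in
Rubin's variant of the\\ $p$-adic Birch and Swinnerton-Dyer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Agboola's formulae for the order of vanishing
and the leading term of the Katz $p$-adic $L$-function of a CM elliptic
curve at the conjugate of its Grossencharacter. They are deduced from
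the main conjecture by duality in Galois cohomology and linear algebra.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Fix an imaginary quadratic field $K$, an elliptic curve $E/\bQ$ whose
geometric endomorphism ring is $O_K$, and a prime $p>3$ at which $E$ is
good and ordinary. Denote the two primes of $K$ above $p$ by
$\fp=(\pi)$ and $\fp^*=(\pi^*)$, and the rank of $E(\bQ)$ by $r$. Put
$W:=E_{\pi^\infty}$ and $W^*:=E_{\pi^{*\infty}}$, with Tate modules $T$
and $T^*$, and put
$$
\fK_\infty:=K(W,W^*),\qquad \cK_\infty^*:=K(W^*),\qquad
\cG:=\Gal(\fK_\infty/K).
$$
The group $\cG$ acts on $T$ and $T^*$ through characters
$\psi,\psi^*:\cG\to\bZ_p^\times$. We choose a topological generator
$\gamma$ of $\Gal(\cK_\infty^*/K)$.

Let $\cO$ be the completed maximal unramified extension of $\bZ_p$, and
let $\cL_\fp\in\cO[[\cG]]$ be Katz's two-variable $p$-adic
$L$-function, normalised as in \cite[Theorem 7.1]{R92}. Its
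interpolation property covers $\psi$ but not $\psi^*$. Our subject is
the behaviour at $s=1$ of
$$
L_\fp^*(s):=\cL_\fp(\psi^*\langle\psi^*\rangle^{s-1}),\qquad s\in\bZ_p,
$$
where $\langle\cdot\rangle$ is the projection of $\bZ_p^\times$ onto
$1+p\bZ_p$.

For $r\geq1$, Rubin \cite{R92}, \cite{R94} proposed a formula of Birch
and Swinnerton-Dyer type for this function, with order of vanishing
$r-1$, and for $r=0$ he suggested that the zero should be simple.
Agboola \cite{A1} treated both cases by introducing \emph{restricted
Selmer groups}, together with a height pairing
$$
[\,,\,]_{K,\fp^*}:\cms_\fp(K,T)\times\cms_{\fp^*}(K,T^*)\to\bZ_p
$$
and its regulator $\cR_{K,\fp^*}$; the definitions are recalled in
Sections \ref{S:selmer} and \ref{S:height}. Let $\sha_{\rel(\fp)}(K)$
be the group of classes in $H^1(K,E)$ that are locally trivial at every
place other than $\fp$. Write $a\sim b$ if $a\in b\,\cO^\times$. The
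following statement contains the main theorem of \cite{A1}, which is the
case of a non-degenerate pairing.

\begin{Thm} \label{T:A}
Assume that $r=0$ and that $\sha(K)(p)$ is finite. Then
$\ord_{s=1}L_\fp^*(s)\geq1$, with equality if and only if
$[\,,\,]_{K,\fp^*}$ is non-degenerate, and
\begin{multline*}
\lim_{s\to1}\frac{L_\fp^*(s)}{s-1}\sim
\log_p(\psi^*(\gamma))\cdot(1-\psi(\fp^*))\\
\cdot\frac{|\sha_{\rel(\fp)}(K)(\fp^*)_{/\Div}|}
{[H^1(K_{\fp^*},T):\loc_{\fp^*}(\cms_\fp(K,T))]}\cdot\cR_{K,\fp^*}.
\end{multline*}
\end{Thm}

The finiteness of $\sha(K)(p)$ is not displayed in the rank zero theorem
of \cite{A1}, but it is used in the proof (see \cite[Proposition
6.7]{A1}), and it is listed as a hypothesis when the theorem is recalled
in \cite[\S1]{A2}. It is taken there from \cite{R87}, which supplies it
when $L(E/\bQ,1)\neq0$. We show in Remark \ref{R:sha} that, for a
non-degenerate pairing, it also follows from the conclusion of the
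theorem, so no weaker hypothesis would do.

If $r\geq1$ and $\fq\in\{\fp,\fp^*\}$, then the $\fq$-adic logarithm
$\log_{E,\fq}$ is a non-zero linear form on the free module
$E(K)\otimes_{O_K}O_{K,\fq}$, and its kernel is the kernel of
localisation at $\fq$. Let $y_\fq$ generate a complement to this kernel.
Our argument also gives the second theorem of \cite{A1}, whose formula
goes back to \cite[Corollary 11.3]{R92}.

\begin{Thm} \label{T:B}
Assume that $r\geq1$ and that $\sha(K)(p)$ is finite. Then
$\ord_{s=1}L_\fp^*(s)\geq r-1$, with equality if and only if
$[\,,\,]_{K,\fp^*}$ is non-degenerate, and
\begin{multline*}
\lim_{s\to1}\frac{L_\fp^*(s)}{(s-1)^{r-1}}\sim
[\log_p(\psi^*(\gamma))]^{r-1}\cdot p^{-2}\cdot|\sha(K)(\fp^*)|\\
\cdot\log_{E,\fp^*}(y_{\fp^*})\cdot\log_{E,\fp}(y_\fp)\cdot\cR_{K,\fp^*}.
\end{multline*}
\end{Thm}

The proof in \cite{A1} starts from the two-variable main conjecture and
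follows the method of Perrin-Riou \cite{PR1}, \cite{PR2}. It involves a
descent of characteristic ideals through two control theorems, an idelic
analysis of the height pairing, the Leopoldt conjecture for abelian
extensions of $K$, a variant of Greenberg's theorem on finite submodules,
and the functional equation of $\cL_\fp$. The sequel \cite{A2} addresses
non-degeneracy and the exact value of the derivative in rank zero by
means of elliptic units and explicit reciprocity laws; we neither use
nor reprove its results.

We keep the main conjecture, and replace the other ingredients just
listed by two applications of complex conjugation. First, the generators
of the relevant Iwasawa module are counted by a Selmer group of
$E_{\pi^*}$, and its relations are bounded by a Selmer group of $E_\pi$.
These groups are conjugate, so the module is presented by a square
matrix, and the whole descent reduces to expanding one determinant.
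Second, the reciprocity law, applied to a global class and its
conjugate, shows that one of the two localisation maps above $p$
vanishes modulo torsion. This determines the rank of the restricted
Selmer group without the functional equation, which answers the question
in \cite[Remark 6.9]{A1}.

The individual devices have precedents. Lemma \ref{L:hom} is an argument
of Coates \cite[Theorem 12]{C} with general coefficients. The use of
mapping cones, and of connecting maps to define heights, is taken from
Nekov\'a\v{r} \cite{N}. Bounding relations by an $H^2$ is familiar from
deformation theory \cite{Ma}, and the homological study of our Iwasawa
module goes back to \cite{PR2}. The determinant calculation is an
elementary case of the descent formalism of \cite[\S11.6]{N} and
\cite[\S2]{S}, although we need no perfectness or base change theorem
for Selmer complexes. For the isotropy of global classes, see
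\cite{PoR}, and for the two isotropic lines in a local cohomology group
of rank two, see \cite[\S2.8]{BKNO}. The comparison of Selmer groups by
way of $\sha_{\rel(\fp)}(K)$ is Agboola's. From \cite{A1} we assume
only the definitions needed to state the theorems.

The paper is arranged as follows. Section \ref{S:twists} states the main
conjecture in suitable coordinates. Section \ref{S:selmer} relates the
Iwasawa module to Selmer groups, and Section \ref{S:height} deals with
the height pairing. In Section \ref{S:leading} we prove a leading term
formula that needs no hypothesis on $r$, on $\sha(K)$ or on the pairing.
Section \ref{S:rsk} examines localisation above $p$, and Theorems
\ref{T:A} and \ref{T:B} are deduced in Sections \ref{S:ThmA} and
\ref{S:ThmB}.
\medskip

\noindent{\bf Notation and conventions.}
We identify $O_{K,\fp}$ and $O_{K,\fp^*}$ with $\bZ_p$, and we define
$\log_{E,\fq}$ using a model of $E$ that is minimal at $p$. Homomorphisms
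and cochains are continuous. For a $\bZ_p$-module $M$, the symbol
$M^\land$ stands for its Pontryagin dual, and $M_{/\Div}$ for its
quotient by the largest divisible submodule.

Let $S$ consist of $\fp$, $\fp^*$ and the primes of $K$ at which $E$ has
bad reduction. Let $K_S/K$ be the largest extension unramified outside
$S$, with group $G_S$. A complex conjugation $\tau$ preserves $S$, and it
interchanges $\fp$ with $\fp^*$ and $T$ with $T^*$. The Weil pairing
identifies $T$ with $\Hom(W^*,\mu_{p^\infty})$.

We use the following facts from the theory of complex multiplication
(see \cite[II.1]{dS}).
\begin{enumerate}
\item[(CM1)] The map $(\psi,\psi^*)$ identifies $\cG$ with
$\bZ_p^\times\times\bZ_p^\times$. The first and second factors are the
inertia groups at $\fp$ and $\fp^*$ respectively.
\item[(CM2)] For $\fq\mid p$, the Frobenius endomorphism of $E$ modulo
$\fq$ is the reduction of a generator $\psi(\fq)$ of $\fq$. We view
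$\psi(\fp^*)$ in $O_{K,\fp}$.
\item[(CM3)] At a bad prime, inertia acts on $T\oplus T^*$ through a
non-trivial subgroup of $O_K^\times$.
\end{enumerate}
We also use Tate's local duality theorems and local Euler characteristic
formula \cite[I.2, I.3]{Mi}. In particular the Kummer images
\begin{align*}
H^1_f(K_v,T)&=\varprojlim E(K_v)/\pi^nE(K_v),\\
H^1_f(K_v,W^*)&=E(K_v)\otimes_{O_K}(K_{\fp^*}/O_{K,\fp^*})
\end{align*}
are exact annihilators of each other. They define the usual Selmer
groups $\Sel(K,T)$ and $\Sel(K,W^*)$.

\section{The main conjecture and derivatives} \label{S:twists}

In this section we express the Taylor coefficients of $L_\fp^*(s)$ in
terms of a characteristic power series.

Let $\Delta$ be the torsion subgroup of $\cG$; its order is $(p-1)^2$.
Let $\varepsilon\in\bZ_p[\Delta]$ be the idempotent of $\psi^*|_\Delta$,
and put $R:=\varepsilon\bZ_p[[\cG]]$. Lift $\gamma$ to the second factor
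in (CM1), and let $\gamma'$ be a topological generator of the first
factor. Then
$$
R=\bZ_p[[t,u]],\qquad t:=\psi^*(\gamma)^{-1}\gamma-1,\quad
u:=\gamma'-1.
$$
Every $R$-module is a $G_S$-module by way of $\cG\to R^\times$. Fixing a
generator of $T^*$, we identify $T^*$ with $R/(t,u)=\bZ_p$, $W^*$ with
$\bQ_p/\bZ_p$, and $E_{\pi^*}$ with the residue field $k$ of $R$.

Let $\cX$ be the Galois group of the largest abelian pro-$p$ extension
of $\fK_\infty$ that is unramified outside $\fp$, and put
$X:=\varepsilon\cX$. We need one component of the two-variable main
conjecture. It is due to Rubin \cite[Theorem 4.1(i)]{R91}, the link
between elliptic units and $\cL_\fp$ being Yager's theorem \cite{Y}.

\begin{theorem} \label{T:mc}
The $R$-module $X$ is finitely generated and torsion. If $f(t,u)$
generates its characteristic ideal, then
$\varepsilon\cL_\fp\in f\cdot\cO[[t,u]]^\times$.
\end{theorem}

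The character $\psi^*\langle\psi^*\rangle^{s-1}$ sends $\varepsilon$ to
$1$, $u$ to $0$, and $t$ to
$$
\langle\psi^*(\gamma)\rangle^{s-1}-1
=\log_p(\psi^*(\gamma))(s-1)+\cdots.
$$
Consequently, if $f(t,0)\equiv at^n \pmod{t^{n+1}}$ with $a\in\bZ_p$,
then
\begin{equation} \label{E:derivative}
\lim_{s\to1}\frac{L_\fp^*(s)}{(s-1)^n}\sim
[\log_p(\psi^*(\gamma))]^n\cdot a.
\end{equation}

\section{Selmer groups} \label{S:selmer}

In this section we describe the functor $\Hom_R(X,-)$, and its failure
to be exact, in terms of Selmer groups.

\begin{definition}
Let $\fq\in\{\fp,\fp^*\}$. The \emph{restricted Selmer group}
$\ms_\fq(K,M)$ of a $G_S$-module $M$ consists of the classes in
$H^1(G_S,M)$ that are locally trivial at $\fq$ and at each bad prime.
When $M$ is $T$ or $T^*$, we write $\cms$ in place of $\ms$.
\end{definition}

At a bad prime $v$ we have $H^0(K_v,E_{p^n})=0$ by (CM3), and hence
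$H^i(K_v,E_{p^n})=0$ for all $i$, by local duality and the Euler
characteristic formula. So bad primes may be ignored when the
coefficients are $E_\pi$, $W$, $T$ or their conjugates. Outside $S$, the
Kummer condition is the unramified condition. Our groups are therefore
those of \cite[\S3]{A1}.

Conjugation by $\tau$ gives isomorphisms
\begin{equation} \label{E:conj}
\ms_\fp(K,E_\pi)\simeq\ms_{\fp^*}(K,E_{\pi^*}),\qquad
\cms_\fp(K,T)\simeq\cms_{\fp^*}(K,T^*).
\end{equation}
The finitely generated $\bZ_p$-module $H^1(G_S,T)$ is free, because
$H^0(K,W)=0$. Hence the last two groups in \eqref{E:conj} are free of
the same rank, which we call $m$.

Let $\cY$ be the Galois group of the largest abelian pro-$p$ extension
of $\cK_\infty^*$ that is unramified outside $\fp$ and completely split
above $\fp^*$. Put $Y:=\varepsilon\cY$; this is a module over
$R/uR=\bZ_p[[t]]$. We also put $P:=S\setminus\{\fp\}$.

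\begin{lemma} \label{L:hom}
Let $M$ be a discrete $R$-module. Then $H^0(K_v,M)=0$ for $v\in P$, and
restriction gives
$$
\ms_{\fp^*}(K,M)=\Hom_R(X,M).
$$
If $uM=0$, the same holds with $Y$ in place of $X$. In particular,
$X/uX=Y$.
\end{lemma}

\begin{proof}
Let $L=\fK_\infty$; if $uM=0$, we also allow $L=\cK_\infty^*$. Let
$v\in P$. By (CM1) and (CM3), the inertia group at $v$ has an element
$\sigma$ whose image in $\cG$ lies in $\Delta$ and which satisfies
$\psi^*(\sigma)\neq1$. Then $\sigma-1$ acts on $M$ as the unit
$\psi^*(\sigma)-1$ of $\bZ_p$. As $p\nmid|\Delta|$, it follows that $M$
has no cohomology, in any degree, for $\Gal(L/K)$ or for its
decomposition group at $v$.

By inflation and restriction, classes $c\in H^1(G_S,M)$ therefore
correspond to equivariant homomorphisms $\phi:\Gal(K_S/L)\to M$, and
$\loc_v(c)=0$ if and only if $\phi$ kills the decomposition groups above
$v$. For this it is enough that $\phi$ kill the inertia groups above
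$v$. Indeed, if $g\in\Gal(K_S/L)$ lies in the same decomposition group
as $\sigma$, then $\sigma g\sigma^{-1}g^{-1}$ lies in inertia, and
$$
\phi(\sigma g\sigma^{-1}g^{-1})=(\psi^*(\sigma)-1)\phi(g).
$$
This gives both descriptions of $\ms_{\fp^*}(K,M)$. Taking
$M=(R/uR)^\land$ yields $(X/uX)^\land=Y^\land$.
\end{proof}

Applying the lemma to $W^*$, and to $E_{\pi^{*n}}$ for all $n$, we obtain
\begin{equation} \label{E:coinv}
\ms_{\fp^*}(K,W^*)^\land=Y/tY,\qquad
\cms_{\fp^*}(K,T^*)=\Hom(Y/tY,\bZ_p).
\end{equation}

Next we recall global duality. For $Q\subseteq S$ and a discrete
$p$-primary $G_S$-module $M$, let $H^i_Q(M)$ be the cohomology of the
complex
$$
\Cone\Bigl(C^\bullet(G_S,M)\to
\bigoplus_{v\in Q}C^\bullet(K_v,M)\Bigr)[-1].
$$
A short exact sequence of modules gives a long exact sequence of these
groups. We use the Poitou--Tate theorem in the following form (see
\cite[\S\S5.3--5.4]{N} or \cite[II.3]{Mi}). The case $M=W^*$ follows
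from the finite case by passage to the limit.

\begin{theorem} \label{T:PT}
Let $M$ be a finite $G_S$-module of $p$-power order, or let $M=W^*$. Put
$M^D:=\Hom(M,\mu_{p^\infty})$. Then $H^2_S(M)$ is Pontryagin dual to
$H^1(G_S,M^D)$, and the natural map
$\bigoplus_{v\in S}H^1(K_v,M)\to H^2_S(M)$ is, up to sign, dual to
localisation. In particular, the localisations of $H^1(G_S,M)$ and
$H^1(G_S,M^D)$ are exact annihilators under the sum over $S$ of the
local pairings.
\end{theorem}

\begin{proposition} \label{P:exact}
Let $0\to M\to M_1\to M_2\to0$ be an exact sequence of discrete
$R$-modules in which $M$ is $E_{\pi^*}$ or $W^*$. Then there is a natural
injection
$$
\Coker\bigl[\Hom_R(X,M_1)\to\Hom_R(X,M_2)\bigr]\hookrightarrow
\ms_\fp(K,M^D)^\land.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{L:hom}, $H^1_P(M_i)=\ms_{\fp^*}(K,M_i)=\Hom_R(X,M_i)$.
The cokernel therefore injects into $H^2_P(M)$. Comparison of the cones
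for $S$ and $P$ gives an exact sequence
$$
H^1(K_\fp,M)\to H^2_S(M)\to H^2_P(M)\to H^2(K_\fp,M).
$$
The last term is dual to $H^0(K_\fp,M^D)$, which is zero by (CM1). By
Theorem \ref{T:PT}, the group $H^2_P(M)$ is thus dual to the kernel of
$H^1(G_S,M^D)\to H^1(K_\fp,M^D)$, and this kernel is $\ms_\fp(K,M^D)$.
\end{proof}

\section{The $p$-adic height pairing} \label{S:height}

In this section we construct a height pairing, and we show that its
regulator can be read off from $Y$. Write $Y[t]$ for the kernel of $t$
on $Y$. Our generator of $T^*$ identifies $Y[t]$ with
$\Hom(T^*,\cY)^{\Gal(\cK_\infty^*/K)}$.

\begin{proposition} \label{P:psi}
There is a natural surjection $\cms_\fp(K,T)\to Y[t]$.
\end{proposition}

\begin{proof}
Put $J:=(R/uR)^\land$, and apply Proposition \ref{P:exact} to
$$
0\to W^*\to J\xrightarrow{\,t\,}J\to0.
$$
Since $\Hom_R(X,J)=Y^\land$, we obtain an injection of
$Y^\land/tY^\land=Y[t]^\land$ into $\cms_\fp(K,T)^\land$. Now take
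duals.
\end{proof}

\begin{definition} \label{D:height}
Let $\Psi:\cms_\fp(K,T)\to Y[t]$ be any surjective homomorphism. Using
\eqref{E:coinv}, set
$$
[x,y]_{K,\fp^*}:=y(\Psi(x)),\qquad
x\in\cms_\fp(K,T),\quad y\in\cms_{\fp^*}(K,T^*).
$$
The \emph{regulator} $\cR_{K,\fp^*}$ is the determinant of this pairing
on $\bZ_p$-bases of the two groups. It is non-zero exactly when the
pairing is non-degenerate.
\end{definition}

The pairing of \cite[\S4]{A1} is defined by this formula, with $\Psi$ an
isomorphism obtained from class field theory. The next lemma shows that
the choice of $\Psi$ affects the regulator only by a unit. Everything
below therefore holds both for Agboola's pairing and for the pairing
supplied by Proposition \ref{P:psi}.

\begin{lemma} \label{L:reg}
Let $\beta:Y[t]\to(Y/tY)/(Y/tY)_{\tors}\simeq\bZ_p^m$ be the map induced
by the identity of $Y$. If the columns of an $m\times m$ matrix $C$ span
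the image of $\beta$, then $\cR_{K,\fp^*}\sim\det C$.
\end{lemma}

\begin{proof}
By \eqref{E:coinv}, $\cR_{K,\fp^*}$ is the determinant of the map
$\beta\circ\Psi$ between free modules of rank $m$. This map has the same
image as $C$, and the image of a square matrix over $\bZ_p$ determines
its determinant up to a unit.
\end{proof}

\section{The leading term} \label{S:leading}

In this section we write the characteristic power series of $X$ as a
determinant, and expand it.

\begin{proposition} \label{P:square}
The $R$-module $X$ is the cokernel of a square matrix $A(t,u)$, and
$\det A$ generates the characteristic ideal of $X$.
\end{proposition}

\begin{proof}
In a minimal presentation $R^e\to R^d\to X\to0$ we have
$$
d=\dim_k\Hom_R(X,k),\qquad e=\dim_k\Ext^1_R(X,k).
$$
The module $I:=R^\land$ is the injective hull of $k=E_{\pi^*}$, so
$\Ext^1_R(X,k)$ is the cokernel of $\Hom_R(X,I)\to\Hom_R(X,I/k)$.
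Proposition \ref{P:exact}, \eqref{E:conj} and Lemma \ref{L:hom} now give
$$
e\leq\dim_k\ms_\fp(K,E_\pi)=\dim_k\ms_{\fp^*}(K,E_{\pi^*})=d.
$$
As $X$ is torsion, $e=d$. The assertion about $\det A$ follows by
localising at the primes of $R$ of height one.
\end{proof}

\begin{theorem} \label{T:leading}
We have $\ord_{s=1}L_\fp^*(s)\geq m$, and
$$
\lim_{s\to1}\frac{L_\fp^*(s)}{(s-1)^m}\sim
[\log_p(\psi^*(\gamma))]^m\cdot|\ms_{\fp^*}(K,W^*)_{/\Div}|\cdot
\cR_{K,\fp^*}.
$$
In particular, the order of vanishing is $m$ if and only if
$[\,,\,]_{K,\fp^*}$ is non-degenerate.
\end{theorem}

\begin{proof}
The matrix $A(t):=A(t,0)$ presents $Y$, and $A(0)$ presents $Y/tY$,
which has rank $m$ by \eqref{E:coinv}. After row and column operations
over $\bZ_p$, we may suppose that
$$
A(0)=\begin{pmatrix}0&0\\0&D\end{pmatrix},\qquad \det D\neq0,
$$
where the upper left block is $m\times m$. By \eqref{E:coinv} again,
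$$
\det D\sim|(Y/tY)_{\tors}|=|\ms_{\fp^*}(K,W^*)_{/\Div}|.
$$
The first $m$ columns of $A(t)$ have the form $tb_1,\ldots,tb_m$, with
$b_i\in\bZ_p[[t]]^d$. Let $C$ be the $m\times m$ matrix whose $i$-th
column consists of the first $m$ entries of $b_i(0)$. Taking the factor
$t$ out of each of the first $m$ columns of $A(t)$, we find that
\begin{equation} \label{E:det}
\det A(t)\equiv t^m\det\begin{pmatrix}C&0\\ \ast&D\end{pmatrix}
=t^m\det C\det D\pmod{t^{m+1}}.
\end{equation}

The classes of the $b_i$ in $Y$ are killed by $t$, and we claim that they
span $Y[t]$. Suppose that $tz=A(t)w$ with $z,w\in\bZ_p[[t]]^d$. Then
$A(0)w(0)=0$, so only the first $m$ entries $c_1,\ldots,c_m$ of $w(0)$
can be non-zero. Writing $w=w(0)+tw'$ and cancelling $t$, we get
$z=\sum c_ib_i+A(t)w'$, which proves the claim.

Now $\beta(b_i)$ is the $i$-th column of $C$, so
$\det C\sim\cR_{K,\fp^*}$ by Lemma \ref{L:reg}. The theorem follows from
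\eqref{E:det}, Proposition \ref{P:square} and \eqref{E:derivative}.
\end{proof}

\section{Restricted Selmer groups and localisation} \label{S:rsk}

It remains to compute $m$ and $|\ms_{\fp^*}(K,W^*)_{/\Div}|$. In this
section we introduce the two linear forms that govern these numbers.

\begin{lemma} \label{L:local}
{\rm(a)} We have $H^1(K_\fp,T)=H^1_f(K_\fp,T)$, and $p^{-1}\log_{E,\fp}$
maps this group isomorphically onto $\bZ_p$.

{\rm(b)} The module $H^1(K_{\fp^*},T)$ has rank one. Its torsion
submodule is $H^1_f(K_{\fp^*},T)$, and
$|H^1_f(K_{\fp^*},T)|\sim1-\psi(\fp^*)$.
\end{lemma}

\begin{proof}
Let $\fq\mid p$. Since $E(K_\fq)_{\tors}$ is finite, local duality and
the Euler characteristic formula show that $H^1(K_\fq,T)$ has rank one,
and its torsion submodule is $H^0(K_\fq,W)$. Its quotient by
$H^1_f(K_\fq,T)$ is the $\pi$-adic Tate module of $H^1(K_\fq,E)$, and so
is torsion-free. The kernel of reduction $E_1(K_\fq)$ has finite index
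in $E(K_\fq)$, and $\log_{E,\fq}$ identifies it with the $O_K$-module
$pO_{K,\fq}$.

If $\fq=\fp$, then $\pi$ is bijective on $E(K_\fp)/E_1(K_\fp)$ by (CM2).
Hence $H^1_f(K_\fp,T)=E_1(K_\fp)$, and (a) follows. If $\fq=\fp^*$, then
$\pi$ is bijective on $E_1(K_{\fp^*})$, so $H^1_f(K_{\fp^*},T)$ is
finite. Moreover $W$ is unramified at $\fp^*$, with Frobenius acting as
$\psi(\fp^*)$. This gives (b).
\end{proof}

Put $H:=H^1(G_S,T)$. By the lemma, localisation defines linear forms
\begin{align*}
\lambda&:H\to H^1(K_\fp,T)\simeq\bZ_p,\\
\lambda^*&:H\to H^1(K_{\fp^*},T)/H^1_f(K_{\fp^*},T)\simeq\bZ_p,
\end{align*}
whose kernels are
$$
\Ker\lambda=\cms_\fp(K,T),\qquad\Ker\lambda^*=\Sel(K,T).
$$
From now on we abbreviate $\ms_{\fp^*}(K,W^*)$ to $\ms$. Both $\ms$ and
$\Sel(K,W^*)$ are subgroups of
$$
\cS:=\{c\in H^1(G_S,W^*)\mid\loc_{\fp^*}(c)\in H^1_f(K_{\fp^*},W^*)\}.
$$

\begin{lemma} \label{L:index}
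There are isomorphisms
$$
(\cS/\Sel(K,W^*))^\land\simeq\bZ_p/\lambda(\Ker\lambda^*),\qquad
(\cS/\ms)^\land\simeq\bZ_p/\lambda^*(\Ker\lambda).
$$
\end{lemma}

\begin{proof}
Let $N\subseteq\bZ_p^2$ be the image of $(\lambda,\lambda^*)$. By local
duality and Lemma \ref{L:local}, we have $H^1_f(K_\fp,W^*)=0$ and
$$
H^1(K_\fp,W^*)\oplus H^1_f(K_{\fp^*},W^*)=(\bZ_p^2)^\land.
$$
By Theorem \ref{T:PT}, the image of $\cS$ in this group is
$(\bZ_p^2/N)^\land$. The projections of this image to the two summands
are $\cS/\Sel(K,W^*)$ and $\cS/\ms$. Their duals are therefore the images
in $\bZ_p^2/N$ of $\bZ_p\oplus0$ and $0\oplus\bZ_p$ respectively.
\end{proof}

\begin{proposition} \label{P:dichotomy}
Exactly one of $\lambda$ and $\lambda^*$ is zero.
\end{proposition}

\begin{proof}
For $a,b\in H^1(G_S,T\oplus T^*)$, put
$\langle a,b\rangle_v:=\inv_v(a\cup b)\in\bZ_p$, the cup product being
formed with the Weil pairing. This form is symmetric, since both the Weil
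pairing and the cup product in degree one are skew-symmetric. As $E$ is
defined over $\bQ$, we also have
$\langle\tau a,\tau b\rangle_{\tau v}=\langle a,b\rangle_v$. Only the
places above $p$ contribute to the reciprocity law
$\sum_v\langle a,b\rangle_v=0$. For $c\in H$, that law therefore reads
$$
0=\langle c,\tau c\rangle_\fp+\langle c,\tau c\rangle_{\fp^*}
=\langle c,\tau c\rangle_\fp+\langle\tau c,c\rangle_\fp
=2\langle c,\tau c\rangle_\fp.
$$
The modules $H^1(K_\fp,T)$ and $H^1(K_\fp,T^*)$ have rank one, and they
are dual modulo torsion. Hence $\loc_\fp(c)$ or $\loc_\fp(\tau c)$ is
torsion; that is, $\lambda(c)=0$ or $\lambda^*(c)=0$. A group is not the
union of two proper subgroups, so $\lambda=0$ or $\lambda^*=0$.

Suppose that $\lambda=0$. Then $H$, and with it $H^1(G_S,T^*)$, has rank
$m$. So $H^1(G_S,W^*)$ has corank $m$, as does $\ms$ by \eqref{E:coinv}.
Thus $\cS/\ms$ is finite, and $\lambda^*\neq0$ by Lemma \ref{L:index}.
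\end{proof}

\section{Proof of Theorem \ref{T:A}} \label{S:ThmA}

The hypotheses imply that $\Sel(K,T)$ is finite. As $H$ is free, this
means that $\lambda^*$ is injective. If $\lambda^*$ were zero, then $H$
and $\lambda$ would be zero too, contrary to Proposition
\ref{P:dichotomy}. Hence $\lambda^*\neq0$ and $\lambda=0$. It follows
that $\cms_\fp(K,T)=H$ and that $m=1$.

Since $r=0$, the Kummer sequence identifies $\cS$ with
$\sha_{\rel(\fp)}(K)(\fp^*)$. By Lemma \ref{L:index}, the subgroup $\ms$
has finite index $|\Coker\lambda^*|$ in $\cS$. The two groups thus have
the same divisible part, and
$$
|\ms_{/\Div}|=
\frac{|\sha_{\rel(\fp)}(K)(\fp^*)_{/\Div}|}{|\Coker\lambda^*|}.
$$
The injectivity of $\lambda^*$ shows that $\loc_{\fp^*}(H)$ meets
$H^1_f(K_{\fp^*},T)$ trivially. So Lemma \ref{L:local}(b) gives
$$
[H^1(K_{\fp^*},T):\loc_{\fp^*}(\cms_\fp(K,T))]\sim
(1-\psi(\fp^*))\cdot|\Coker\lambda^*|.
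$$
Substituting these two formulae into Theorem \ref{T:leading}, we obtain
Theorem \ref{T:A}. \qed

\begin{remark} \label{R:sha}
Make no assumption on $\sha(K)$, but suppose that the pairing is
non-degenerate, that $\ord_{s=1}L_\fp^*(s)=1$, and that the index in the
formula of Theorem \ref{T:A} is finite. Then $m=1$ by Theorem
\ref{T:leading}, and $\lambda^*\neq0$. By Proposition \ref{P:dichotomy}
we have $\lambda=0$, so $H$ has rank one and
$\Sel(K,T)=\Ker\lambda^*=0$. Hence $\sha(K)(\fp)$ is finite, and by
conjugation so is $\sha(K)(p)$. The finiteness hypothesis in Theorem
\ref{T:A} is therefore necessary for its conclusion. \qed
\end{remark}

\section{Proof of Theorem \ref{T:B}} \label{S:ThmB}

A point of infinite order has non-zero logarithm, so now $\lambda\neq0$.
Proposition \ref{P:dichotomy} gives $\lambda^*=0$, and the finiteness of
$\sha(K)(p)$ gives
$$
H=\Sel(K,T)=E(K)\otimes_{O_K}O_{K,\fp}.
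$$
This module has rank $r$, whence $m=r-1$. By Lemmas \ref{L:index} and
\ref{L:local}(a),
$$
[\cS:\Sel(K,W^*)]=|\Coker\lambda|\sim p^{-1}\log_{E,\fp}(y_\fp).
$$
The subgroup $V:=E(K)\otimes_{O_K}(K_{\fp^*}/O_{K,\fp^*})$ of
$\Sel(K,W^*)$ has index $|\sha(K)(\fp^*)|$, and so
$$
[\cS:V]\sim|\sha(K)(\fp^*)|\cdot p^{-1}\log_{E,\fp}(y_\fp).
$$

The group $\ms$ is the kernel of
$\loc_{\fp^*}:\cS\to H^1_f(K_{\fp^*},W^*)$. By the conjugate of Lemma
\ref{L:local}(a), the restriction of this map to $V$ is obtained from
$$
p^{-1}\log_{E,\fp^*}:E(K)\otimes_{O_K}O_{K,\fp^*}\to\bZ_p
$$
by tensoring with $\bQ_p/\bZ_p$. This restriction is therefore
surjective, and its kernel $\ms\cap V$ is the direct sum of
$(\bQ_p/\bZ_p)^{r-1}$ and a cyclic group of order
$\sim p^{-1}\log_{E,\fp^*}(y_{\fp^*})$. Surjectivity gives $\ms+V=\cS$,
so that $[\ms:\ms\cap V]=[\cS:V]$. We conclude that
\begin{align*}
|\ms_{/\Div}|&=[\cS:V]\cdot|(\ms\cap V)_{/\Div}|\\
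&\sim p^{-2}\cdot|\sha(K)(\fp^*)|\cdot\log_{E,\fp}(y_\fp)\cdot
\log_{E,\fp^*}(y_{\fp^*}),
\end{align*}
and Theorem \ref{T:B} follows from Theorem \ref{T:leading}. \qed

\begin{thebibliography}{99}

\bibitem{A1} A. Agboola, \emph{On Rubin's variant of the $p$-adic Birch
and Swinnerton-Dyer conjecture}, Compositio Math. \textbf{143} (2007),
1374--1398.

\bibitem{A2} A. Agboola, \emph{On Rubin's variant of the $p$-adic Birch
and Swinnerton-Dyer conjecture II}, Math. Ann. \textbf{349} (2011),
807--837.

\bibitem{BKNO} A. Burungale, S. Kobayashi, K. Nakamura, K. Ota, \emph{A
local sign decomposition for symplectic self-dual Galois representations
of rank two}, arXiv:2508.17776.

\bibitem{C} J. Coates, \emph{Infinite descent on elliptic curves with
complex multiplication}, in: Arithmetic and Geometry I, Progr. Math.
\textbf{35}, Birkh\"auser, 1983, 107--137.

\bibitem{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with
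complex multiplication}, Academic Press, 1987.

\bibitem{Ma} B. Mazur, \emph{Deforming Galois representations}, in:
Galois groups over $\bQ$, MSRI Publ. \textbf{16}, Springer, 1989,
385--437.

\bibitem{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second
edition, BookSurge, 2006.

\bibitem{N} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).

\bibitem{PR1} B. Perrin-Riou, \emph{Descente infinie et hauteur
$p$-adique sur les courbes elliptiques \`a multiplication complexe},
Invent. Math. \textbf{70} (1983), 369--398.

\bibitem{PR2} B. Perrin-Riou, \emph{Arithm\'etique des courbes
elliptiques et th\'eorie d'Iwasawa}, M\'em. Soc. Math. France
\textbf{17} (1984).

\bibitem{PoR} B. Poonen, E. Rains, \emph{Random maximal isotropic
subspaces and Selmer groups}, J. Amer. Math. Soc. \textbf{25} (2012),
245--269.

\bibitem{R87} K. Rubin, \emph{Tate--Shafarevich groups and $L$-functions
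of elliptic curves with complex multiplication}, Invent. Math.
\textbf{89} (1987), 527--559.

\bibitem{R91} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory
for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991),
25--68.

\bibitem{R92} K. Rubin, \emph{$p$-adic $L$-functions and rational points
on elliptic curves with complex multiplication}, Invent. Math.
\textbf{107} (1992), 323--350.

\bibitem{R94} K. Rubin, \emph{$p$-adic variants of the Birch and
Swinnerton-Dyer conjecture for elliptic curves with complex
multiplication}, Contemp. Math. \textbf{165} (1994), 71--80.

\bibitem{S} T. Sano, \emph{Derived Bockstein regulators and
anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures},
arXiv:2308.08875.

\bibitem{Y} R. Yager, \emph{On two variable $p$-adic $L$-functions},
Ann. of Math. \textbf{115} (1982), 411--449.

\end{thebibliography}

\end{document}
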